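\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hc}{\mathcal H^1_\infty}
\newcommand{\Hh}{\widehat{\mathcal H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sobolev regularity of quasiconformal mappings]
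{A short proof of the Sobolev regularity of quasiconformal mappings
in non-Ahlfors regular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahti and Zhou proved that a relaxed form of metric quasiconformality yields an
integrable upper gradient, provided that the measures on the two spaces satisfy
a pointwise compatibility condition. We give a short proof of their theorem,
based on the $5r$-covering lemma in the target and on Fatou's lemma. It involves
neither equi-integrability nor weak compactness, and it shows that both
doubling hypotheses in the theorem can be deleted.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ and $(Y,d_Y,\nu)$ be metric measure spaces, let $\Om\subset X$
be open, and let $f\colon\Om\to Y$. The distortion of $f$ at a point $x\in\Om$
and a scale $r>0$ is measured by comparing
\[
L_f(x,r):=\sup\{d_Y(f(y),f(x))\colon y\in\Om,\ d(y,x)\le r\}
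\]
with
\[
l_f(x,r):=\inf\{d_Y(f(y),f(x))\colon y\in\Om,\ d(y,x)\ge r\}.
\]
Reading a quotient with zero denominator as $\infty$, we put
\[
h_f(x):=\liminf_{r\to0}\frac{L_f(x,r)}{l_f(x,r)}
\qquad\text{and}\qquad h_f^\vee:=\max\{h_f,1\}.
\]
Metric quasiconformality asks for a uniform bound on the corresponding upper
limit.

That this condition forces absolute continuity on almost all lines in $\R^n$,
$n\ge2$, goes back to Gehring \cite{Ge}. Heinonen--Koskela \cite{HK} found that
the lower limit suffices, and Kallunki--Koskela \cite{KaKo} combined this with
an exceptional set. Between locally Ahlfors regular spaces, Sobolev regularity
was obtained without a Poincar\'e inequality by Balogh--Koskela--Rogovin
\cite{BKR} for essentially bounded $h_f$, and by Williams \cite{Wi} for suitably
integrable $h_f$. Lahti--Zhou \cite{LZ} then replaced Ahlfors regularity by a
pointwise condition in which the dimension may vary.

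The purpose of this note is to give a simpler proof of their main result
\cite[Theorem 1.2]{LZ}. We obtain it in the following form.

\begin{theorem}\label{thm:intro}
Let $\Om\subset X$ be open and bounded, let $E\subset\Om$, and let
$f\colon\Om\to Y$ be continuous with $\nu(f(\Om))<\infty$. Assume the following.
\begin{itemize}
\item[(1)] For each $x\in\Om\setminus E$ there are numbers $Q(x)>1$ and
$R(x)>0$ with
\begin{equation}\label{eq:compat}
\limsup_{r\to0}\frac{\mu(B(x,r))}{r^{Q(x)}}
<R(x)\liminf_{r\to0}\frac{\nu(B(f(x),r))}{r^{Q(x)}}.
\end{equation}
\item[(2)] Up to a countable set, $E$ is $\sigma$-finite for the codimension $1$
Hausdorff measure $\Hh$, and $h_f<\infty$ in $\Om\setminus E$.
\item[(3)] The function
\begin{equation}\label{eq:F}
F:=\frac{Q-1}{Q}\bigl(R\,(h_f^\vee)^{Q}\bigr)^{1/(Q-1)}
\end{equation}
on $\Om\setminus E$ has a majorant in $L^1(\Om)$.
\end{itemize}
Then $f\in D^1(\Om;Y)$, that is, $f$ has an upper gradient in $L^1(\Om)$.
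\end{theorem}

\begin{remark}
In \cite{LZ} it is assumed in addition that $(\Om,d)$ is metric doubling, that
$\mu$ is asymptotically doubling in $\Om\setminus E$, that $X$ and $Y$ are
complete, that $f$ is injective, and that $Q$ and $R$ are Borel. We use none of
this. The more general \cite[Theorem 4.1]{LZ}, which allows $Q(x)=1$ and includes
a BV conclusion, is recovered as well; see Corollary \ref{cor:LZ}.
\end{remark}

\begin{remark}
The finiteness of $h_f$ in $\Om\setminus E$ is left implicit in
\cite[Theorem 1.2]{LZ}. It is an explicit hypothesis of \cite[Theorem 4.1]{LZ},
from which that theorem is deduced, and it cannot be omitted; see Example
\ref{ex:cantor}.
\end{remark}

The proof in \cite{LZ} splits $\Om\setminus E$ according to the size of $Q$ and
applies a Besicovitch-type covering lemma to each piece. This produces a
sequence of approximate upper gradients. The main work is to show that the
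sequence is equi-integrable, after which the Dunford--Pettis theorem and the
lemmas of Mazur and Fuglede give a weak upper gradient. The later papers
\cite{LZ2,La} treat higher exponents and generalized distortion numbers. They
assume a doubling measure and a dimension bounded away from $1$, and so they do
not contain the theorem.

Our argument rests on two observations. First, the preimage of
$B(f(x),l_f(x,r))$ lies in $B(x,r)$. Hence the ordinary $5r$-covering lemma,
applied in $Y$, already yields a covering in $X$. We cover only the points at
which the lower Lipschitz number of $f$ is large compared with $F$. There the
cost of a ball is controlled by $\nu$ alone, so the overlap of the balls in $X$
is irrelevant. Second, the approximate upper gradients need not converge. Their
pointwise lower limit, which is integrable by Fatou's lemma, controls the lower
Lipschitz number on the covered set. The set where that number is infinite can
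be covered at arbitrarily small cost, because $Q(x)>1$.

Several ingredients are borrowed. The functions attached to a covering are those
of \cite{BKR,LZ}. Deducing Sobolev regularity from an integrable lower Lipschitz
number and Lusin's condition $N$ on curves is the approach of Williams \cite{Wi},
which is the work closest to ours in outline; see also Balogh--Cs\"ornyei
\cite{BC}, Z\"urcher \cite{Zu}, and \cite{LZ2}. The $5r$-covering lemma in the
target serves as a substitute for the Besicovitch theorem in the source, for a
different purpose, in \cite[Remark 2.13]{LZ3}.

Section \ref{sec:notation} fixes notation and records two elementary facts about
curves. The covering lemma is proved in Section \ref{sec:covering}, and a general
version of the theorem in Section \ref{sec:main}. Section \ref{sec:E} deals with
the set $E$ and completes the proof of Theorem \ref{thm:intro}. Two examples
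follow in Section \ref{sec:examples}.

\section{Notation and definitions}\label{sec:notation}

As in \cite{LZ}, $\mu$ and $\nu$ are Borel regular outer measures that are finite
on balls. Balls are open and come with a specified center and radius, and
$aB(x,r):=B(x,ar)$. Functions are defined at every point, and a majorant is a
majorant at every point. Countable families may be finite or empty.

We use the following textbook results.
\begin{itemize}
\item \emph{The $5r$-covering lemma} \cite[Theorem 1.2]{Hei}. In any metric
space, a family of balls with bounded radii has a pairwise disjoint subfamily
$\{D_i\}$ such that the balls $5D_i$ cover the union of the whole family.
\item \emph{Outer regularity} \cite[2.2.2]{Fe}. For $A\subset X$ and $\eps>0$
there is an open set $U\supset A$ with $\mu(U)\le\mu(A)+\eps$. The same holds for
$\nu$.
\item \emph{The Vitali--Carath\'eodory theorem.} Every nonnegative
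$g\in L^1(\Om)$ has a lower semicontinuous majorant in $L^1(\Om)$. (Take
$\sum_{k\in\mathbb Z}2^{k+1}\chi_{U_k}$, where $U_k\supset\{g>2^k\}$ is open and
$\mu(U_k)\le\mu(\{g>2^k\})+4^{-|k|}$.)
\end{itemize}

All curves $\gamma\colon[0,\ell_\gamma]\to\Om$ are rectifiable and parametrized
by arc length, and $\gamma$ also denotes the image. The modulus $\Mod_1(\Gamma)$
of a curve family is the infimum of $\int_X\rho\,d\mu$ over Borel functions
$\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. By summing,
respectively scaling, such functions one sees that $\Mod_1(\Gamma)=0$ if and only
if some integrable Borel function $G\ge0$ satisfies $\int_\gamma G\,ds=\infty$
for all $\gamma\in\Gamma$. The Hausdorff content $\Hc(Z)$ is the infimum of
$\sum_j\diam Z_j$ over all countable coverings $\{Z_j\}$ of $Z$. It has the same
null sets as the Hausdorff measure $\mathcal H^1$, and on $\R$ it equals Lebesgue
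outer measure $\mathcal L^1$.

\medskip
\emph{From now on, $\Om\subset X$ is open and $f\colon\Om\to Y$ is continuous.}

\begin{definition}
A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ in $A\subset\Om$ if
\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\int_\gamma g\,ds
\]
for all curves $\gamma$ in $A$. If there is an integrable one, we write
$f\in D^1(A;Y)$. We write $f\in D^{\BV}(\Om;Y)$ if there are Borel functions
$g_m\ge0$, bounded in $L^1(\Om)$, such that
\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\liminf_{m\to\infty}\int_\gamma g_m\,ds
\]
for all curves $\gamma$ in $\Om$.
\end{definition}

The definition of $D^{\BV}$ in \cite{LZ}, which follows Martio \cite{Mar},
permits an exceptional family of curves. We will not need this freedom.

\begin{definition}
A set $A\subset\Om$ is \emph{negligible} if
\[
\Mod_1(\{\gamma\subset\Om\colon \mathcal H^1(f(\gamma\cap A))>0\})=0.
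\]
\end{definition}

Countable sets are negligible, and so are countable unions of negligible sets.

Define the scaled oscillation of $f$ and, for $x\in\Om$, the lower Lipschitz
number by
\[
\sigma(x,r):=\frac{\diam f(B(x,r)\cap\Om)}{r},
\qquad
\lambda(x):=\liminf_{r\to0}\sigma(x,r).
\]
To a countable family of balls $\cB=\{B(x_i,r_i)\}_i$ we attach the Borel function
\[
\rho_\cB:=\sum_i\sigma(x_i,r_i)\,\chi_{B(x_i,2r_i)}.
\]
A curve of length at least $r_i$ that meets $B(x_i,r_i)$ spends time at least
$r_i$ in $B(x_i,2r_i)$. Therefore, if $\cB$ covers $A\subset\Om$ and all its
radii are at most $\ell_\gamma$, then
\begin{equation}\label{eq:content}
\Hc(f(\gamma\cap A))
\le\sum_{i\colon B(x_i,r_i)\cap\gamma\ne\emptyset}r_i\,\sigma(x_i,r_i)
\le\int_\gamma\rho_\cB\,ds.
\end{equation}

The next two lemmas are of a standard kind.

\begin{lemma}\label{lem:negligible}
Suppose that for every $\eps>0$, the set $A\subset\Om$ is covered by a countable
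family $\cB$ of balls of radius at most $\eps$ with
$\int_X\rho_\cB\,d\mu\le\eps$. Then $A$ is negligible.
\end{lemma}

\begin{proof}
Let $\cB_m$ correspond to $\eps=2^{-m}$. Then $G:=\sum_m\rho_{\cB_m}$ is
integrable. If $\Hc(f(\gamma\cap A))>0$, then $\ell_\gamma>0$, so
\eqref{eq:content} applies to $\cB_m$ for all large $m$ and gives
$\int_\gamma G\,ds=\infty$.
\end{proof}

\begin{lemma}\label{lem:curve}
If $u\colon\Om\to[0,\infty]$ is lower semicontinuous, then every curve $\gamma$
in $\Om$ satisfies
\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))
\le 2\int_\gamma u\,ds+\Hc\bigl(f(\gamma\cap\{\lambda\ge u\})\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\ell:=\ell_\gamma>0$. Put
$\varphi(t):=d_Y(f(\gamma(0)),f(\gamma(t)))$ and $P:=\{\lambda\ge u\}$, and let
$\eps>0$. Since the distance from a point is $1$-Lipschitz, the set
$\varphi(\gamma^{-1}(P))$ lies in an open set $V\subset\R$ with
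$\mathcal L^1(V)\le\Hc(f(\gamma\cap P))+\eps$.

Let $t$ belong to the compact set $K:=[0,\ell]\setminus\varphi^{-1}(V)$. Then
$\lambda(\gamma(t))<b<u(\gamma(t))$ for some $b$. So there is $0<r<\ell$ such that
$\sigma(\gamma(t),r)<b$, and $u>b$ in $B(\gamma(t),r)\subset\Om$. The interval
$I:=(t-r,t+r)\cap[0,\ell]$ has length at least $r$, and $\gamma$ maps it into this
ball. Hence
\[
\mathcal L^1(\varphi(I))\le br\le\int_I u(\gamma(s))\,ds.
\]
Take a minimal finite covering of $K$ by such intervals $I_j$. No point lies in
three of them, since among three intervals with a common point, one is contained
in the union of the other two. By the intermediate value theorem,
$[0,\varphi(\ell)]\subset V\cup\bigcup_j\varphi(I_j)$. Thus
$\varphi(\ell)\le\mathcal L^1(V)+2\int_\gamma u\,ds$, and we let $\eps\to0$.
\end{proof}

\section{Covering lemma}\label{sec:covering}

The following lemma converts the distortion hypothesis into an estimate for
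coverings.

\begin{lemma}\label{lem:cover}
Let $W\supset f(\Om)$ be open with $\nu(W)<\infty$. Let $A\subset\Om$, let
$\delta\colon A\to(0,\infty)$ be any function, and let $M>0$. Suppose that at each
$x\in A$ we have $h_f(x)<\infty$ and $\lambda(x)>0$, that \eqref{eq:compat} holds
with some $Q(x)\ge1$ and $R(x)>0$, and that
\begin{equation}\label{eq:steep}
R(x)\,h_f^\vee(x)^{Q(x)}\le M\left(\frac{\sigma(x,r)}{40}\right)^{Q(x)-1}
\quad\text{for all sufficiently small }r>0.
\end{equation}
Then $A$ is covered by a countable family $\cB=\{B(x_i,r_i)\}_i$ with $x_i\in A$,
$r_i<\delta(x_i)$, and
\[
\int_X\rho_\cB\,d\mu\le40M\nu(W).
\]
\end{lemma}

\begin{proof}
Fix $x\in A$ and write $Q$, $R$, $h$ for $Q(x)$, $R(x)$, $h_f^\vee(x)$. By
\eqref{eq:compat} there is $0<c<\infty$ such that
\begin{equation}\label{eq:c}
\mu(B(x,s))\le Rcs^Q\quad\text{and}\quad\nu(B(f(x),s))\ge cs^Q
\end{equation}
for all small $s>0$. Given $r>0$, let
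\[
t:=\frac{r\,\sigma(x,r)}{4h}\le\frac{L_f(x,r)}{2h}.
\]
This number is positive for small $r$ because $\lambda(x)>0$, and it tends to $0$
with $r$ because $f$ is continuous. Since $h_f(x)<2h$, there are arbitrarily
small $r$ for which $t\le l_f(x,r)$, and then
\begin{equation}\label{eq:preimage}
f^{-1}(B(f(x),t))\subset B(x,r).
\end{equation}
Fix such an $r=r_x<\delta(x)$, so small that $0<t<1$, that
$D_x:=B(f(x),t/5)\subset W$, that \eqref{eq:steep} holds, and that \eqref{eq:c}
holds for $s=2r$ and $s=t/5$. Write $\sigma=\sigma(x,r)$. The ratio of $2r$ to
$t/5$ is $40h/\sigma$, and so
\begin{equation}\label{eq:oneball}
\sigma\,\mu(B(x,2r))
\le\sigma R\left(\frac{40h}{\sigma}\right)^{Q}\nu(D_x)
=40Rh^Q\left(\frac{40}{\sigma}\right)^{Q-1}\nu(D_x)
\le40M\nu(D_x).
\end{equation}

Now apply the $5r$-covering lemma in $Y$ to $\{D_x\}_{x\in A}$. We obtain disjoint
balls $D_{x_i}\subset W$ with $f(A)\subset\bigcup_i5D_{x_i}$. There are only
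countably many, as each has positive measure and $\nu(W)<\infty$. By
\eqref{eq:preimage}, the balls $B(x_i,r_{x_i})$ cover $A$. Summing
\eqref{eq:oneball} over $i$ gives the estimate.
\end{proof}

\begin{remark}
Lemma \ref{lem:cover} takes the place of \cite[Lemmas 2.2 and 2.3]{BKR} and
\cite[Lemmas 3.1 and 3.2]{LZ}, where balls are selected in $X$ and disjointness
is arranged in both spaces. Here no disjointness in $X$ is claimed or needed,
which is why no doubling condition appears.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

We prove a more general statement, in which $E$ is any negligible set and the
cases $Q(x)>1$ and $Q(x)=1$ fall under a single hypothesis. The sets $\{Q>1\}$ and
$\{Q=1\}$ are understood as subsets of $\Om\setminus E$.

\begin{theorem}\label{thm:main}
Let $\Om\subset X$ be open, let $E\subset\Om$, and let $f\colon\Om\to Y$ be
continuous with $\nu(f(\Om))<\infty$. Assume the following.
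\begin{itemize}
\item[(1)] At each $x\in\Om\setminus E$, condition \eqref{eq:compat} holds with
some $Q(x)\ge1$ and $R(x)>0$.
\item[(2)] The set $E$ is negligible, and $h_f<\infty$ in $\Om\setminus E$.
\item[(3)] There are a constant $0<H<\infty$ and a function
$w\colon\Om\setminus E\to(0,\infty)$, having a majorant in $L^1(\Om)$, such that
\[
R\,(h_f^\vee)^Q\le Hw^{Q-1}\quad\text{in }\Om\setminus E.
\]
\end{itemize}
Then $f\in D^{\BV}(\Om;Y)$, and some Borel function $g\in L^1(\Om)$ is an upper
gradient of $f$ in $\{Q>1\}\cup E$. In particular, $f\in D^1(\{Q>1\}\cup E;Y)$.
\end{theorem}

\begin{proof}
Fix an open set $W\supset f(\Om)$ with $\nu(W)<\infty$, and let
\[
S:=\{x\in\Om\setminus E\colon\lambda(x)>40\,w(x)\}.
\]

\textbf{Part 1.} We find an integrable majorant for $\lambda$ on $\Om\setminus E$.

Let $m\in\N$. For each $x\in S$, choose $0<s_x<1/m$ with
$\sigma(x,s_x)<2\lambda(x)$. This is possible by the definition of $\lambda$ if
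$0<\lambda(x)<\infty$, and by the continuity of $f$ if $\lambda(x)=\infty$. Then
choose $0<\delta(x)<s_x/2$ such that $\sigma(x,s_x)\le2\sigma(x,r)$ for all
$0<r<\delta(x)$. For such $r$ and for $y\in B(x,r)$ we have
$B(y,s_x/2)\subset B(x,s_x)$, and hence
\begin{equation}\label{eq:nearby}
\sigma(y,s_x/2)\le2\sigma(x,s_x)\le4\sigma(x,r).
\end{equation}

By (3), condition \eqref{eq:steep} holds on $S$ with $M=H$. Thus Lemma
\ref{lem:cover}, applied with this $\delta$, gives a covering $\cB_m$ of $S$ with
radii less than $1/m$ such that $\rho_m:=\rho_{\cB_m}$ satisfies
\begin{equation}\label{eq:bounded}
\int_X\rho_m\,d\mu\le40H\nu(W).
\end{equation}
Each $y\in S$ lies in a ball of $\cB_m$, so by \eqref{eq:nearby} there is
$0<s<1/m$ with $\sigma(y,s)\le4\rho_m(y)$. Letting $m\to\infty$, we get
\[
\lambda\le4\liminf_{m\to\infty}\rho_m\quad\text{in }S.
\]
The right-hand side is integrable by \eqref{eq:bounded} and Fatou's lemma. By the
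Vitali--Carath\'eodory theorem, there is a nonnegative lower semicontinuous
$u\in L^1(\Om)$ with
\[
u\ge41w+4\liminf_{m\to\infty}\rho_m\quad\text{in }\Om\setminus E.
\]
Then $\lambda\le u$ in $\Om\setminus E$, and since $w>0$, the inequality is strict
wherever $\lambda$ is finite.

\medskip
\textbf{Part 2.} We deal with the points where $\lambda=\infty$. Let
\[
N:=\{x\in\Om\setminus E\colon\lambda(x)=\infty,\ Q(x)>1\}.
\]
On $N$, condition \eqref{eq:steep} holds for \emph{every} $M>0$, because its
left-hand side is finite and its right-hand side tends to $\infty$ as $r\to0$. By
Lemmas \ref{lem:cover} and \ref{lem:negligible}, $N$ is negligible, and hence so is
$E\cup N$. Choose an integrable Borel function $G\ge0$ with
$\int_\gamma G\,ds=\infty$ whenever $\Hc(f(\gamma\cap(E\cup N)))>0$, and put
$g:=2u+G$.

By Part 1, and since $w$ is finite,
\[
\{\lambda\ge u\}\subset E\cup N\cup(S\cap\{Q=1\}).
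\]
Therefore Lemma \ref{lem:curve} gives, for every curve $\gamma$ in $\Om$,
\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))
\le\int_\gamma g\,ds+\Hc\bigl(f(\gamma\cap S\cap\{Q=1\})\bigr).
\]
If $\gamma$ lies in $\{Q>1\}\cup E$, the last term vanishes, so $g$ is an upper
gradient of $f$ in that set. For any nonconstant $\gamma$, the last term is at most
$\int_\gamma\rho_m\,ds$ as soon as $m\ge1/\ell_\gamma$, by \eqref{eq:content}. In
view of \eqref{eq:bounded}, the functions $g_m:=g+\rho_m$ show that
$f\in D^{\BV}(\Om;Y)$.
\end{proof}

The hypotheses of the next statement are among those of \cite[Theorem 4.1]{LZ}, and
the conclusion is the same.

\begin{corollary}\label{cor:LZ}
Let $\Om\subset X$ be open and bounded, let $f\colon\Om\to Y$ be continuous with
$\nu(f(\Om))<\infty$, and let $\widetilde\mu\ge\mu$ be a Borel regular outer measure
on $\Om$. Let $E\subset\Om$ be negligible. Suppose that at each
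$x\in\Om\setminus E$ we have $h_f(x)<\infty$, and that \eqref{eq:compat} holds with
$\widetilde\mu$ in place of $\mu$, for some $Q(x)\ge1$ and $R(x)>0$. Suppose also
that $Rh_f^\vee$ is bounded on $\{Q=1\}$, and that on $\{Q>1\}$ the function $F$ in
\eqref{eq:F} has a majorant in $L^1(\Om,\widetilde\mu)$. Then
$f\in D^{\BV}(\Om;Y)$ and $f\in D^1(\{Q>1\}\cup E;Y)$.
\end{corollary}

\begin{proof}
Since $\mu\le\widetilde\mu$, condition \eqref{eq:compat} holds for $\mu$. The
majorant of $F$ can be taken to be Borel, and it is then $\mu$-integrable. Let
$w:=F$ on $\{Q>1\}$ and $w:=1$ on $\{Q=1\}$. This function is positive and finite,
and it has a majorant in $L^1(\Om)$ because $\mu(\Om)<\infty$. On $\{Q>1\}$,
\[
R\,(h_f^\vee)^Q=\Bigl(1+\frac1{Q-1}\Bigr)^{Q-1}w^{Q-1}\le e\,w^{Q-1}.
\]
So Theorem \ref{thm:main} applies with any $H\ge e$ that bounds $Rh_f^\vee$ on
$\{Q=1\}$.
\end{proof}

\section{The exceptional set $E$}\label{sec:E}

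It remains to check that the set $E$ in Theorem \ref{thm:intro} is negligible. We
first recall the measure used in \cite{LZ}.

\begin{definition}
For $A\subset X$, let
\[
\Hh(A):=\sup_{\eta>0}\,\inf\Bigl\{\sum_i\frac{\mu(B(x_i,2r_i))}{r_i}\colon
A\subset\bigcup_iB(x_i,r_i),\ r_i\le\eta\Bigr\},
\]
where the coverings are countable.
\end{definition}

This outer measure is additive on sets at positive distance from each other, so
Borel sets are $\Hh$-measurable by Carath\'eodory's criterion. The following
statement is from \cite[Section 5]{LZ}, where it is modeled on
\cite[Lemma 3.5]{BKR}. We derive it from Lemma \ref{lem:negligible}.

\begin{proposition}\label{prop:E}
If $E\subset\Om$ is, up to a countable set, $\sigma$-finite for $\Hh$, then $E$ is
negligible for every continuous $f\colon\Om\to Y$.
\end{proposition}

\begin{proof}
We may assume that $\Hh(E)<\infty$. Let $\eps>0$. The sets
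\[
U_k:=\{x\in\Om\colon\diam f(B(x,s)\cap\Om)<\eps\text{ for some }s>1/k\},
\quad k=1,2,\ldots,
\]
are open, and they increase to $\Om$ since $f$ is continuous. With $U_0:=\emptyset$
and $E_k:=E\cap U_k\setminus U_{k-1}$, we thus have $\sum_k\Hh(E_k)=\Hh(E)$. Cover
each $E_k$ by balls $B_{k,i}$ that meet $E_k$, have radii
$r_{k,i}\le\min\{\eps,1/(2k)\}$, and satisfy
\[
\sum_i\frac{\mu(2B_{k,i})}{r_{k,i}}\le\Hh(E_k)+2^{-k}.
\]
Each $B_{k,i}$ lies in $B(x,1/k)$ for some $x\in U_k$, so
$\diam f(B_{k,i}\cap\Om)<\eps$. The family $\cB$ of all these balls covers $E$, and
\[
\int_X\rho_\cB\,d\mu\le\eps\sum_{k,i}\frac{\mu(2B_{k,i})}{r_{k,i}}
\le\eps\,(\Hh(E)+1).
\]
As $\eps$ was arbitrary, Lemma \ref{lem:negligible} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The set $E$ is negligible by Proposition \ref{prop:E}, and $\{Q>1\}\cup E=\Om$. Apply
Corollary \ref{cor:LZ} with $\widetilde\mu=\mu$.
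\end{proof}

\section{Examples and applications}\label{sec:examples}

A classical example shows that $h_f$ must be assumed finite at every point outside
$E$, and not only almost everywhere.

\begin{example}\label{ex:cantor}
Let $X=Y=\R^2$ with Lebesgue measure, let $\Om=(0,1)^2$, and let
$f(x_1,x_2):=(x_1+\psi(x_1),x_2)$, where $\psi$ is the Cantor function. The mapping
$f$ does not decrease distances, and it is a translation near almost every point.
Hence $h_f=1$ almost everywhere. With $E=\emptyset$ and $Q\equiv R\equiv2$, all
hypotheses of Theorem \ref{thm:intro} other than the finiteness of $h_f$ are
satisfied. But $f$ is not locally absolutely continuous on any horizontal segment
crossing $\Om$, so $f\notin D^1(\Om;Y)$ by Fubini's theorem.
\end{example}

To treat weighted spaces, Lahti and Zhou construct an auxiliary measure
$\widetilde\mu$ that restores asymptotic doubling \cite[Section 6]{LZ}. Since Theorem
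\ref{thm:intro} has no doubling hypothesis, it applies to such spaces directly.

\begin{example}
Let $Q>1$, and let $\mu_0$ and $\nu_0$ be Ahlfors $Q$-regular measures on $X$ and $Y$,
so that balls of small radius $r$ have measure between $C^{-1}r^Q$ and $Cr^Q$. Let
$d\mu=\omega\,d\mu_0$ and $d\nu=\omega_Y\,d\nu_0$, with the representatives
\[
\omega(x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{\mu_0(B(x,r))},
\qquad
\omega_Y(y)=\liminf_{r\to0}\frac{\nu(B(y,r))}{\nu_0(B(y,r))}.
\]
Let $\Om$ be bounded, let $\nu(f(\Om))<\infty$, and assume condition (2) of Theorem
\ref{thm:intro}. If $\omega$ and $\omega_Y\circ f$ are positive and finite in
$\Om\setminus E$, then \eqref{eq:compat} holds there with
$R=2C^2\omega/(\omega_Y\circ f)$. Consequently $f\in D^1(\Om;Y)$ as soon as
\[
\left(\frac{(\omega\,h_f^\vee)^Q}{\omega_Y\circ f}\right)^{1/(Q-1)}\in L^1(\Om,\mu_0).
\]
The weight $\omega$ need not be locally bounded away from zero, as it is in
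\cite[Corollary 1.7]{LZ}.
\end{example}

\end{document}
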